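\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Random Prices: The Limits to Profit From Informing Consumers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much duopolists can earn from the design of consumer information when their prices may be random. With uniform tastes, the policy that Armstrong and Zhou found to be best under pure-strategy pricing remains optimal among all symmetric signals and all mixed equilibria. With other single-peaked tastes, random prices can do strictly better. The gain is limited: the pure-strategy optimum earns at least \(90\%\) of the profit attainable with symmetric signals under log-concave tastes, and at least \(80\%\) under single-peaked tastes.
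\end{abstract}

\section{Introduction}

Consumers often learn which product suits them from a third party. A marketplace decides how finely to rank its listings, a comparison site decides which attributes to display, and a trade association decides what goes on a label. These choices determine how different the products look, and so how hard their sellers compete. An intermediary that is paid a share of sellers' revenue will want to know which information raises that revenue the most.

We study this question in the duopoly model of \citet{AZ} (AZ). A designer chooses a private signal about a consumer's relative value for two products, and the firms then set prices. AZ solve the problem within the class of signals that induce pure-strategy pricing. If \(\theta\) is the expected absolute difference between the consumer's two values, the highest industry profit in that class is
\[p^*=\frac{\theta}{1-\ln 2}\approx 3.2589\,\theta .\]

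The restriction excludes many ordinary signals. If the consumer is told only which product is better, for example, the pricing game has no pure equilibrium. AZ bound what mixed equilibria can do for consumers, and leave the corresponding question for profit open. That question is delicate. Firms that randomize over unbounded prices can earn any amount even when their products are identical \citep{BM}, so an argument must rule out bounded imitations of those equilibria.

\medskip
We establish three results for symmetric signals. Each allows asymmetric and mixed equilibria.

\medskip
\noindent\textbf{1. An exact solution for Hotelling tastes:} If the difference in values is uniformly distributed, no signal and equilibrium yield more than \(p^*\). Every equilibrium with random prices yields strictly less.

\medskip
\noindent\textbf{2. A bound for every prior:} Profit never exceeds \(p^*/0.8\). If the prior is log-concave, profit never exceeds \(p^*/0.9\). To our knowledge, these are the first bounds on mixed-strategy profit that are proportional to product differentiation.

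\medskip
\noindent\textbf{3. Randomization can pay:} For a mixture of three centered uniform priors, a five-message signal induces random prices and a profit above \(3.26\,\theta\). This beats every pure equilibrium under every signal. Thus \(p^*\) is not a general upper bound, even among single-peaked priors for which it is the pure-strategy optimum.

\medskip
We do not find the exact optimum for log-concave priors other than the uniform, and our bound for asymmetric signals is weaker.

We discuss the literature in \S\ref{sec:related}, state the model in \S\ref{sec:model}, and recall the pure-strategy benchmark in \S\ref{sec:benchmark}. Then \S\ref{sec:pricing} derives two restrictions on random prices, and \S\ref{sec:main} contains the three theorems. Finally, \S\ref{sec:discussion} reviews our assumptions and treats asymmetric signals.

\subsection{Related Work}\label{sec:related}

AZ is the closest paper. Its optimal signal makes demand unit-elastic over a range of prices, a device used for monopoly by \citet{RS} and \citet{CS}. \citet{Li} uses related ideas to design consumers' access to products in duopoly, and also restricts attention to pure-strategy pricing.

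Mixed equilibria have been studied for particular distributions of tastes by \citet{Shilony}, \citet{Varian}, \citet{OP}, and \citet{MO}. \citet{AW} derive one for a consumer who is either indifferent or prefers one firm by a fixed amount. Our counterexample uses their price distribution, with a different signal. Our upper bounds have to hold for all distributions of posterior tastes, so we cannot begin by solving for equilibrium.

With identical products and bounded prices, randomization yields no profit. \citet{JS} prove this for correlated equilibria, and \citet{XZZ} allow for market segmentation. These arguments undercut the highest prices charged. Proposition \ref{prop:top} is a quantitative version for differentiated products. Averaging over a family of deviations to obtain a bound is a standard technique; see \citet{ST} for auctions and \citet{BBM} for price competition.

\section{Model}\label{sec:model}

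Two firms produce at zero cost. A risk-neutral consumer buys one unit from one of them. Her value for product \(1\) minus her value for product \(2\) is a random variable \(\xi\), whose distribution is the \textbf{prior}. We assume that the prior is symmetric about \(0\) and that \(\theta:=\E|\xi|\in(0,\infty)\). We call the prior \textbf{single-peaked} if it has a density that is nonincreasing on \((0,\infty)\), and \textbf{log-concave} if it has a log-concave density. Log-concave priors are single-peaked.

Events unfold in this order:
\begin{enumerate}[label=(\roman*),noitemsep]
\item \textbf{Information:} A signal about \(\xi\) is chosen publicly. The consumer privately sees its realization and forms the posterior mean \(X\).
\item \textbf{Pricing:} The firms simultaneously choose prices \(P_1,P_2\geq0\), possibly at random. The variables \(X,P_1,P_2\) are independent.
\item \textbf{Purchase:} The consumer buys from firm \(1\) if \(X>P_1-P_2\), and from firm \(2\) if \(X<P_1-P_2\). Ties are broken by any rule.
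\end{enumerate}
By Jensen's inequality,
\begin{equation}\label{eq:cx}
\E\,\chi(X)\leq \E\,\chi(\xi)\quad\text{for every convex function }\chi .
\end{equation}
Our upper bounds use the prior only through \eqref{eq:cx}. A signal is \textbf{symmetric} if \(X\) and \(-X\) have the same distribution.

An \textbf{equilibrium} is a Nash equilibrium of the pricing game in which each firm's price distribution has bounded support. Firm \(i\)'s expected profit is \(\pi_i\), and industry profit is \(\Pi:=\pi_1+\pi_2\). Throughout,
\[\gamma:=1-\ln2=0.306852\ldots,\qquad p^*:=\theta/\gamma,\qquad g(u):=-\ln(1-u)-u .\]
We write \(z^+=\max\{z,0\}\) and \(z^-=\max\{-z,0\}\).

\section{The Benchmark with Deterministic Prices}\label{sec:benchmark}

The following result is due to AZ, who work with log-concave priors. We include a short proof of the version that we need in \S\ref{pf:pure}.

\begin{proposition}\label{prop:pure}
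Under any signal, every pure-strategy equilibrium has \(\Pi\leq p^*\). If the prior is single-peaked, some symmetric signal makes it an equilibrium for both firms to charge \(p^*\).
\end{proposition}

The optimal signal reveals which product is better and garbles the size of its advantage. The garbling leaves each firm indifferent among all prices between \(p^*/2\) and \(p^*\).

\section{Two Restrictions on Random Prices}\label{sec:pricing}

In this section we fix a symmetric signal and an equilibrium with positive profit. Multiplying all values and prices by a constant preserves equilibrium, so we \textbf{normalize} \(\Pi=1\). An upper bound on profit then becomes a lower bound on \(\theta\). We first show that it suffices to study one price distribution.

\begin{lemma}\label{lem:sym}
Each firm earns \(\frac12\). Let \(P\) have the distribution of either firm's price, let \(P'\) be a copy of \(P\), with \(X,P,P'\) independent, and put \(S(q):=\Pb(X+P'\geq q)\). Then
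\begin{equation}\label{eq:eq}
S(q)\leq\frac1{2q}\ \text{ for all }q>0,\qquad S(P)=\frac1{2P}\ \text{ a.s.},\qquad \E\frac1P=1,\qquad \Pb(X+P'=P)=0 .
\end{equation}
\end{lemma}

See \S\ref{pf:sym} for the proof. Since \(S\leq1\), we have \(P\geq\frac12\). We define
\[U:=1-\frac1P\in[-1,1),\]
so that \(\E U=0\) and a firm charging \(P\) has market share \((1-U)/2\).

\subsection{Dispersion and Misallocation}

Price dispersion has two effects. It weakens the gain from undercutting, which helps the firms. It also sends some consumers to the product that suits them less, which wastes differentiation. Our first restriction measures both.

\begin{proposition}\label{prop:disp}
For every prior,
\begin{equation}\label{eq:disp0}
\gamma\leq\theta+\E\ln P .
\end{equation}
If the prior has a density bounded by \(1/(2\kappa)\), then
\begin{equation}\label{eq:disp}
\gamma\leq\theta+\E\left[\ln P-\kappa U^2\right].
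\end{equation}
\end{proposition}

The proof, in \S\ref{pf:disp}, sums the incentive constraints against all price cuts. With deterministic prices, \(P=1\) and we recover the AZ bound. With random prices, \(\E\ln P>0\). The term \(\kappa\,\E U^2\) is the cost of misallocation: market shares cannot move far from \(\frac12\) unless consumers with strong preferences are moved as well.

\subsection{The Highest Price}

Proposition \ref{prop:disp} is not enough. If \(X=0\), the Pareto distribution \(\Pb(P>p)=1/(2p)\) on \([\frac12,\infty)\) satisfies \eqref{eq:eq} and has \(\E\ln P=\gamma\). This is the equilibrium of \citet{BM}. To exclude distributions near it, we study the highest price \(b:=\max\operatorname{supp}P\).

\begin{proposition}\label{prop:top}
Let \(m:=\E|X|\). Then
\begin{equation}\label{eq:mass}
\E\left(P-\frac b2-m\right)^+\leq\ln2-\frac12 .
\end{equation}
Moreover, if \(m<0.9\gamma\), or if \(|X|\leq0.45\,b\) almost surely, then \(b\leq5.8\,m\).
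\end{proposition}

See \S\ref{pf:top} for the proof. The idea is to pair each consumer who buys at the price \(b\) with her mirror image, who prefers the rival by the same amount. Unless products are very different relative to \(b\), a moderate discount attracts these mirror images and is profitable.

\section{Firm-Optimal Information}\label{sec:main}

\subsection{Hotelling Tastes}

For the uniform prior, we can solve the designer's problem exactly.

\begin{theorem}\label{thm:uniform}
Suppose the prior is uniform. Under every symmetric signal, every equilibrium has \(\Pi\leq p^*\). The bound is attained, and it is attained only if both firms charge \(p^*\) with probability one.
\end{theorem}

The proof is in \S\ref{pf:uniform}. A flat prior has few nearly indifferent consumers, so misallocation is expensive. By Proposition \ref{prop:disp}, random prices can match the benchmark only if some price exceeds \(\Pi\) by about \(37\%\). By Proposition \ref{prop:top}, no price exceeds \(\Pi\) by more than \(78\%\). We show that a highest price in this range either sells too little or invites a discount.

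\subsection{General Tastes}

For other priors, the same two restrictions show that the benchmark is approximately optimal.

\begin{theorem}\label{thm:general}
Under every symmetric signal, every equilibrium has
\[\Pi\leq\frac{p^*}{0.8}<4.08\,\theta .\]
If the prior is log-concave, then
\[\Pi\leq\frac{p^*}{0.9}<3.63\,\theta .\]
\end{theorem}

See \S\ref{pf:general} for the proof. Together with Proposition \ref{prop:pure}, the theorem says that the AZ policy earns at least \(80\%\) of the attainable profit for every single-peaked prior. For log-concave priors, which include logit and probit demand, it earns at least \(90\%\).

\subsection{When Random Prices Do Better}

Misallocation is cheap if many consumers are almost indifferent. The ranking in Theorem \ref{thm:uniform} can then reverse.

\begin{theorem}\label{thm:counter}
There are a single-peaked prior with a bounded density, a symmetric signal with five messages, and a symmetric equilibrium in which \(\Pi>3.26\,\theta>p^*\). For this prior, no pure-strategy equilibrium under any signal maximizes industry profit.
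\end{theorem}

We verify the construction in \S\ref{pf:counter}. It drops the normalization \(\Pi=1\). The posterior mean has the distribution
\begin{equation}\label{eq:X}
\Pb(X=0)=\frac7{41},\qquad \Pb(X=x)=\frac{3.6}{41}\ \text{ for }x=\pm7,\qquad \Pb(X=x)=\frac{13.4}{41}\ \text{ for }x=\pm7.459,
\end{equation}
and each firm's price satisfies
\begin{equation}\label{eq:R}
\Pb(P>p)=\frac{17(24-p)}{7p}\quad\text{on }[17,24].
\end{equation}
This is the distribution that \citet{AW} derive for a consumer with three possible posteriors, here with \(17/41\) of consumers loyal to each firm. With a common loyalty premium of \(7\), that share is too large for equilibrium, because a firm would cut its price to poach. We deter the cut by giving most loyal consumers a slightly larger premium. The remaining ones, whose premium is exactly \(7\), deter price increases.

\section{Discussion and Extensions}\label{sec:discussion}

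We comment on the scope of the results and then drop the symmetry of the signal.

\smallskip
\noindent\textbf{Bounded Prices:} The Pareto example in \S\ref{sec:pricing} can be scaled up at will, so some restriction is necessary. We do not fix the bound on prices, and none of our constants depends on it.

\smallskip
\noindent\textbf{Full Market Coverage:} The upper bounds in Theorems \ref{thm:uniform} and \ref{thm:general} use no deviation above the highest price that either firm charges. They therefore survive a price ceiling, or an outside option that the consumer never prefers to a product at those prices.

\smallskip
\noindent\textbf{Sharpness:} Theorems \ref{thm:general} and \ref{thm:counter} place the supremum of \(\Pi/\theta\), over all priors and symmetric signals, between \(3.26\) and \(4.08\). The gain in our counterexample is only about \(0.03\%\). We do not know the supremum, or whether the conclusion of Theorem \ref{thm:uniform} holds for all log-concave priors.

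\subsection{Asymmetric Signals}

Lemma \ref{lem:sym} and the pairing argument in Proposition \ref{prop:top} both use the symmetry of \(X\). Without it, profit is still bounded by a constant multiple of differentiation.

\begin{proposition}\label{prop:asym}
Under every signal, every equilibrium has \(\Pi\leq8\theta\).
\end{proposition}

See \S\ref{pf:asym} for the proof, which weights the incentive constraints by a power of the price.

\section{Conclusion}

We have bounded the profit that consumer information can generate when duopolists are free to randomize. Among symmetric signals, the restriction to pure-strategy pricing costs nothing under Hotelling tastes, at most a tenth of profit under log-concave tastes, and at most a fifth under single-peaked tastes. In the last class it does sometimes cost something. Dispersion softens competition, and it can pay when the consumers whom it misallocates hardly care which product they buy.

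\appendix
\section{Omitted Proofs}

We begin with facts that hold under any signal. Write \(X_1=X\) and \(X_2=-X\), and let \(j\) denote the rival of firm \(i\). Since \(\E X=0\), we have \(\delta:=\E X^+=\E X^-\leq\theta/2\).

By charging slightly less than \(q\), firm \(i\) sells whenever \(X_i+P_j\geq q\). In equilibrium, therefore,
\begin{equation}\label{eq:dev}
\Pb(X_i+P_j\geq q)\leq\pi_i/q\quad\text{for all }q>0 .
\end{equation}
Integrating gives, for \(y\geq\pi_i\),
\begin{equation}\label{eq:int}
\E(y-X_i-P_j)^+=\int_{-\infty}^y\Pb(X_i+P_j<q)\,dq\geq\int_{\pi_i}^y\left(1-\frac{\pi_i}q\right)dq .
\end{equation}
If \(\pi_j>0\), then \(P_j\geq\pi_j\) almost surely. As \(\Pb(X_i\geq0)>0\), inequality \eqref{eq:dev} at \(q=\pi_j\) gives \(\pi_i>0\). Thus \(\Pi>0\) implies that both profits are positive. In that case firm \(i\)'s market share at its realized price is \(\pi_i/P_i\) almost surely.

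\subsection{Proposition \ref{prop:pure} Proof}\label{pf:pure}
\begin{proof}
Consider a pure equilibrium \((p_1,p_2)\) with \(\Pi>0\). For small \(|e|\), the events \(\{X_1+p_2\geq p_1+e\}\) and \(\{X_2+p_1\geq p_2-e\}\) cover all outcomes. By \eqref{eq:dev},
\[\frac{\pi_1}{p_1+e}+\frac{\pi_2}{p_2-e}\geq1,\]
with equality at \(e=0\). Hence \(\pi_1/p_1^2=\pi_2/p_2^2\). Label the firms so that \(p_1\geq p_2\). Then \(\pi_2\leq\Pi/2\) and \(p_1\geq\Pi\), and \eqref{eq:int} with \(i=2\) and \(y=p_1\) gives
\[\frac\theta2\geq\delta\geq\int_{\Pi/2}^{\Pi}\left(1-\frac\Pi{2q}\right)dq=\frac{\gamma\Pi}2 .\]

For attainment, let \(W\) have distribution function \(r/(p^*-r)\) on \([0,p^*/2]\). Its mean is \(\gamma p^*=\theta\). Subtract the distribution function of \(|\xi|\) from that of \(W\). The difference is zero at \(0\), convex on \([0,p^*/2]\), and nonnegative afterwards, so it changes sign at most once, from negative to positive. Since the means agree, \(W\) is smaller than \(|\xi|\) in the convex order. By \citet{Strassen}, the two can be coupled so that \(\E[\,|\xi|\mid W]=W\), independently of the sign of \(\xi\).

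Reveal \(W\) and the sign of \(\xi\). Against \(p^*\), a cut of \(r\in[0,p^*/2]\) yields demand \(p^*/(2(p^*-r))\), and so the same profit. Deeper cuts yield less. An increase of \(r\leq p^*/2\) yields demand \(\frac12-\frac r{2(p^*-r)}\leq\frac{p^*}{2(p^*+r)}\), and larger increases yield none.
\end{proof}

\subsection{Lemma \ref{lem:sym} Proof}\label{pf:sym}
\begin{proof}
Let \(P_j'\) be an independent copy of \(P_j\). The variable \(X+P_j'-P_j\) is symmetric, and \(X\) is distributed as \(X_i\). By \eqref{eq:dev},
\begin{equation}\label{eq:chain}
\frac12\leq\Pb(X+P_j'\geq P_j)\leq\pi_i\,\E\frac1{P_j}.
\end{equation}
The market shares \(s_i=\pi_i\,\E[1/P_i]\) sum to one. Multiplying \eqref{eq:chain} for \(j=1,2\) gives \(\frac14\leq s_1s_2\leq\frac14\). Thus \(s_1=s_2=\frac12\), and both inequalities in \eqref{eq:chain} are equalities.

Comparing \(\pi_i\,\E[1/P_j]=\frac12\) with \(s_j=\frac12\) gives \(\pi_1=\pi_2=\frac12\) and \(\E[1/P_j]=1\). The first equality in \eqref{eq:chain} says that ties have probability zero. The second says that \eqref{eq:dev} binds at almost every realization of \(P_j\).
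\end{proof}

\subsection{Proposition \ref{prop:disp} Proof}\label{pf:disp}
\begin{proof}
For \(y\geq\frac12\), define \(\psi(y):=y-\frac12-\frac12\ln(2y)\). By \eqref{eq:int},
\begin{equation}\label{eq:psi}
\E(y-X-P')^+\geq\psi(y).
\end{equation}
Let \(Z:=X+P'-P\), \(\sigma:=\operatorname{sign}Z\), and \(U':=1-1/P'\). By \eqref{eq:eq} and the symmetry of \(X\),
\[\E[\sigma\mid P]=-U,\qquad\E[\sigma\mid P']=U' .\]
Since \(UP=P-1\), it follows that \(\E|Z|=\E[\sigma X]+2(\E P-1)\). As \(\E Z=0\), applying \eqref{eq:psi} at \(y=P\) gives
\[\tfrac12\E[\sigma X]+\E P-1=\E Z^-\geq\E P-\tfrac12-\tfrac12\ln2-\tfrac12\E\ln P .\]
That is, \(\gamma\leq\E[\sigma X]+\E\ln P\). Since \(\E[\sigma X]\leq\theta\), this proves \eqref{eq:disp0}.

Now suppose the density is bounded by \(1/(2\kappa)\). The function \(z\mapsto\E|\xi-z|\) has derivative \(0\) at \(0\) and second derivative at most \(1/\kappa\). By \eqref{eq:cx}, \(\E|X-z|\leq\theta+z^2/(2\kappa)\) for every \(z\). Take \(z=\kappa(U-U')\), which is independent of \(X\). Then
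\[\E[\sigma X]\leq\E|X-z|+\E[\sigma z]\leq\theta+\kappa\,\E U^2-2\kappa\,\E U^2 ,\]
which proves \eqref{eq:disp}.
\end{proof}

\subsection{Proposition \ref{prop:top} Proof}\label{pf:top}
\begin{proof}
The function \(S\) is left-continuous, so \eqref{eq:eq} gives
\begin{equation}\label{eq:top}
S(b)=\frac1{2b}.
\end{equation}
Define
\[V:=\frac{b-P}b\geq0,\qquad Y:=\frac{|X|}b,\qquad N:=V-\frac Xb .\]
Thus \(N\) is the proportional discount from \(b\) needed to win the consumer. By \eqref{eq:eq} and \eqref{eq:top},
\begin{equation}\label{eq:N}
\Pb(N\leq0)=\frac1{2b},\qquad\Pb(0<N\leq s)\leq\frac1{2b}\cdot\frac s{1-s}\quad\text{for }0<s<1 .
\end{equation}
Given \(V\) and \(Y\), the variable \(N\) equals \(V+Y\) or \(V-Y\) with equal probability. Also \(V+Y>0\) almost surely: if \(P\) had an atom at \(b\) and \(X\) had one at \(0\), ties would have positive probability.

Note that \(g(s)=\int_0^s\frac r{1-r}dr\). Integrating \eqref{eq:N} over \(s\in[0,\frac12]\) and using Jensen's inequality,
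\[\frac{g(1/2)}{2b}\geq\E\left[(\tfrac12-N)^+\one_{N>0}\right]\geq\tfrac12\E(\tfrac12-V-Y)^+\geq\frac1{2b}\E\left(P-\frac b2-m\right)^+ .\]
This is \eqref{eq:mass}.

For the second assertion, suppose that \(b>5.8m\). Then \(\E Y<1/5.8\), and we may define
\[t:=\E[Y\mid Y\leq0.45]<\frac1{5.8}<0.1725,\qquad\zeta:=b\,\Pb(Y>0.45),\qquad\mu:=1-4t .\]
For \(n\geq0\), let
\[\Lambda(n):=(\tfrac12-n)^++(\tfrac12-\max\{n,2t\})^+ .\]
This function has slope \(-1\) on \([0,2t]\), has slope \(-2\) on \([2t,\frac12]\), and vanishes afterwards. It satisfies \(\Lambda(n)\geq1-n-\max\{n,2t\}\), with equality for \(n\leq\frac12\). Integrating \eqref{eq:N} against \(-\Lambda'\) gives
\begin{equation}\label{eq:budget}
\E\left[\Lambda(N)\one_{N>0}\right]\leq\frac{2g(1/2)-g(2t)}{2b}=\frac{1-2\gamma-g(2t)}{2b}.
\end{equation}

\begin{claim}\label{cl:pair}
For each \(v\in[0,0.45]\) there is a constant \(c\) such that, for all \(y\geq0\),
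\[\Lambda(v+y)+\Lambda(v-y)\one_{y<v}\geq\mu\one_{y\geq v}-c(y-t).\]
\end{claim}
\begin{proof}
Suppose \(v\leq t\), and take \(c=2\). If \(y\geq v\), then \(2(v+y)\) and \(v+y+2t\) are both at most \(2t+2y\). Hence \(\Lambda(v+y)\geq1-2t-2y=\mu-2(y-t)\). If \(y<v\), the left side is \(2-4t-2v\geq2-6t\geq2t\), which suffices.

Suppose \(t<v\leq0.45\), and take \(c=\min\{4,\mu/(v-t)\}\). Since \(\mu\geq0.45-t\), we have \(c\geq1\). Let \(y\geq v\). If \(c=4\), then \(\Lambda(v+y)\geq1-4y=\mu-4(y-t)\). Otherwise the right side is nonpositive.

Now let \(y<v\). The slopes of \(\Lambda\) give \(\Lambda(v+y)+\Lambda(v-y)\geq2\Lambda(v)-y\). As \(c\geq1\), it remains to prove that \(2\Lambda(v)\geq ct\). For \(v\leq\frac14\), this follows from \(\Lambda(v)\geq\Lambda(\frac14)\geq0.405>2t\). For \(v\in[\frac14,0.45]\), we need \(2\Lambda(v)(v-t)\geq\mu t\). The left side is log-concave in \(v\) on this interval, so we check the endpoints. At \(v=\frac14\) it equals \(\Lambda(\frac14)\mu/2\geq\mu t\). At \(v=0.45\),
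\[0.2(0.45-t)-(1-4t)t=(2t-0.3)^2\geq0 .\qedhere\]
\end{proof}

Fix \(V=v\), put \(y=Y\) in Claim \ref{cl:pair}, and take expectations on the event \(\{Y\leq0.45\}\). The term in \(c\) vanishes, because \(Y\) is independent of \(V\). If \(v>0.45\), the event \(\{N\leq0,\ Y\leq0.45\}\) is empty and no estimate is needed. Averaging over \(V\),
\[\E\left[\Lambda(N)\one_{N>0}\right]\geq\mu\,\Pb(N\leq0,\ Y\leq0.45)\geq\mu\,\frac{1-\zeta}{2b}.\]
The last step holds because \(N\leq0\) requires \(X\geq0\), so \(\Pb(N\leq0,\ Y>0.45)\leq\zeta/(2b)\). With \eqref{eq:budget}, we obtain
\begin{equation}\label{eq:key}
(1-4t)(1-\zeta)+g(2t)\leq1-2\gamma .
\end{equation}

Under either hypothesis of the proposition,
\begin{equation}\label{eq:zeta}
\zeta<2\gamma\,\frac{1-5.8t}{1-t/0.45}.
\end{equation}
Indeed, if \(|X|\leq0.45b\), then \(\zeta=0\). If \(m<0.9\gamma\), then \(m\geq0.45\zeta+(b-\zeta)t\) gives
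\[\zeta(0.45-t)\leq m-bt\leq m(1-5.8t)<0.9\gamma(1-5.8t).\]
Substituting \eqref{eq:zeta} into \eqref{eq:key} yields
\[2\gamma\,\frac{t\,(68.2/9-23.2t)}{1-20t/9}<4t-g(2t)\leq4t-2t^2-\frac83t^3-4t^4 .\]
This fails at \(t=0\). For \(t>0\), multiplying by \((1-20t/9)/t\) and collecting terms gives
\[0.6505<3.35t+1.78t^2+1.93t^3+8.89t^4 .\]
The right side is increasing and is below \(0.649\) at \(t=0.1725\), a contradiction.
\end{proof}

\subsection{Theorem \ref{thm:uniform} Proof}\label{pf:uniform}
\begin{proof}
Attainment is part of Proposition \ref{prop:pure}. Consider an equilibrium with \(\Pi\geq p^*\) and normalize \(\Pi=1\), so that \(\theta\leq\gamma\). We show that \(P=1\) almost surely. Then \eqref{eq:disp0} gives \(\theta=\gamma\). As \(P\) can be either firm's price, the theorem follows.

Let \(\ell:=2\gamma=0.613705\ldots\) The prior is uniform on \([-2\theta,2\theta]\), so \(|X|\leq\ell\), and \eqref{eq:cx} also holds with the uniform distribution on \([-\ell,\ell]\) in place of the prior. That distribution has mean absolute value \(\gamma\) and density \(1/(2\ell)\). Since \(\E U=0\), inequality \eqref{eq:disp} gives
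\begin{equation}\label{eq:phi}
\E\,\phi(U)\geq0,\qquad\text{where }\phi(u):=g(u)-\ell u^2 .
\end{equation}
The ratio \(g(u)/u^2=\int_0^1\frac r{1-ru}dr\) is increasing. It equals \(\frac12\) at \(0\) and is less than \(0.6134\) at \(0.27\). Hence
\begin{equation}\label{eq:phisign}
\phi(u)\leq-0.113u^2\ \text{ for }u\leq0,\qquad\phi(u)<0\ \text{ for }0<u\leq0.27 .
\end{equation}
Also, \(\phi\) is convex on \([0.27,1)\).

Let \(b_0:=1/0.73\). If \(b\leq b_0\), then \(U\leq0.27\), and \eqref{eq:phi} and \eqref{eq:phisign} force \(U=0\). If \(b>5.8\gamma\), then \(0.45b>\ell\), and Proposition \ref{prop:top} gives the contradiction \(b\leq5.8m\leq5.8\gamma\). Since \(5.8\gamma<1.78\), it remains to exclude \(b_0<b\leq1.78\).

Write \(T(r):=\Pb(X\geq r)\). An event \(H\) of probability \(A\) satisfies \(\E[X\one_H]\leq\E(X-z)^++zA\) for every \(z\). Taking \(z=\ell(1-2A)\) and using \eqref{eq:cx} gives \(\E[X\one_H]\leq\ell A(1-A)\). With \(H=\{X\geq r\}\), we get
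\begin{equation}\label{eq:T}
\E(X-r)^+\leq\ell\,T(r)\left(1-\frac r\ell-T(r)\right),\qquad\text{and so}\qquad T(r)\leq\frac{(\ell-r)^+}\ell .
\end{equation}
By \eqref{eq:top}, \(\E\,T(b-P)=1/(2b)\). By symmetry and the absence of ties, \(T(b-P)\leq\frac12\) almost surely. Below, \(p\in[\frac12,b]\) is a price with \(T(b-p)\leq\frac12\), and \(u=1-1/p\).

\medskip
\noindent\textbf{Case 1: \(1.4\leq b\leq1.78\).} Define \(J(p):=b\min\{1,\,2(\ell+p-b)^+/\ell\}\). By \eqref{eq:T}, \(\E J(P)\geq1\). The expression \(b(\ell+p-b)^+\) is nonincreasing in \(b\) for \(b\geq(\ell+p)/2\), and \((\ell+p)/2<1.4\). Comparing with its values at \(b=1.4\) and \(b=p+\ell/2\) gives the first two of the bounds
\[J(p)\leq\bigl(0.98+4.57(p-1)\bigr)^+,\qquad J(p)\leq p+\frac\ell2,\qquad J(p)\leq1.78 .\]
We show that
\begin{equation}\label{eq:J}
J(p)+60\phi(u)-4.8u<1 .
\end{equation}
\begin{itemize}[noitemsep]
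\item For \(u\leq0\), use the first bound, \(p-1\leq u+u^2\), and \eqref{eq:phisign}. The left side of \eqref{eq:J} is at most \(\max\{-4.8u-6.78u^2,\ 0.98-0.23u-2.21u^2\}<0.99\).
\item For \(0\leq u\leq0.085\), it is at most \(0.98+4.57u/(1-u)-4.8u\). This is convex, and below \(0.997\) at both endpoints.
\item For \(0.085\leq u\leq0.27\), it is at most \(1/(1-u)+\ell/2-4.8u\). This is convex, and below \(0.992\) at both endpoints.
\item For \(0.27\leq u\leq1-1/1.78\), it is at most \(1.78+60\phi(u)-4.8u\). This is convex, and below \(0.92\) at both endpoints.
\end{itemize}
Taking expectations in \eqref{eq:J} contradicts \(\E J(P)\geq1\), \eqref{eq:phi}, and \(\E U=0\).

\medskip
\noindent\textbf{Case 2: \(b_0<b<1.4\).} Let \(a:=\ell+1-b\in(0.2137,0.2439)\), and define
\[h(p):=\E\bigl(X-(p+b-2)\bigr)^++\frac{2\ell}3\,T(b-p).\]
Inequality \eqref{eq:psi} at \(y=2-b\), the symmetry of \(X\), and \eqref{eq:top} give
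\begin{equation}\label{eq:M}
\E\,h(P)-\frac{2a}3\geq M(b):=\psi(2-b)+\frac\ell{3b}-\frac23(\ell+1-b).
\end{equation}
We have \(M(b_0)>0.001\). On \([b_0,1.4]\),
\[M'(b)=\frac23-\left(1-\frac1{2(2-b)}\right)-\frac\ell{3b^2}>\frac23-0.2066-0.1091>0.35 .\]
Thus \(M(b)>0.35(b-b_0)\).

\begin{claim}\label{cl:h}
\(h(p)-\frac{2a}3\leq\frac56u+u^-+1.6(u^-)^2-0.16\cdot\one_{u>0.27}\).
\end{claim}
\begin{proof}
Since \(T(b-p)\leq\frac12\), inequality \eqref{eq:T} implies
\begin{equation}\label{eq:basic}
\E\bigl(X-(b-p)\bigr)^++\frac{2\ell}3\,T(b-p)\leq\frac23(a+p-1)^+ .
\end{equation}
If \(1\leq p\leq1.25\), then \(p+b-2\geq b-p\). So \(h(p)-\frac{2a}3\leq\frac23(p-1)=\frac23pu\leq\frac56u\), and here \(u\leq0.2\).

If \(p>1.25\), then \(p+b-2>\ell\), so \(h(p)\leq\ell/3<\frac{2a}3+0.063\). This suffices, because \(\frac56(0.2)\) and \(\frac56(0.27)-0.16\) both exceed \(0.063\).

If \(p=1-z<1\), then \(h(p)\) exceeds the left side of \eqref{eq:basic} by
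\[\int_{b-1-z}^{b-1+z}T(r)\,dr\leq\frac{2az}\ell+\frac{((z-a)^+)^2}{2\ell}.\]
Using \((z-a)^+\leq\min\{z,\,z^2/(4a)\}\), we obtain
\[h(p)-\frac{2a}3\leq\left(\frac{2a}\ell-\frac23\right)z+\left(\frac1{6a}+\frac1{2\ell}\right)z^2\leq\frac z6+1.6z^2 .\]
As \(z\leq u^-=-u\), the claim follows.
\end{proof}

Let \(w:=\Pb(U>0.27)\) and \(\varepsilon:=0.0224(b-b_0)<0.00068\). We have \(\phi(0.27)<0\) and \(\phi(2/7)<0.00066\). By convexity, for \(0.27\leq u\leq1-1/b\),
\[\phi(u)\leq0.042(u-0.27)\leq0.042\,\frac{b-b_0}{b_0^2}\leq\varepsilon .\]
Then \eqref{eq:phi} and \eqref{eq:phisign} give \(\E[(U^-)^2]\leq8.85\,\varepsilon w\). In particular, \(1.6\,\E[(U^-)^2]\leq0.01w\). By \eqref{eq:M}, Claim \ref{cl:h}, and the Cauchy--Schwarz inequality,
\[M(b)\leq\sqrt{8.85\,\varepsilon w}-0.15w\leq\frac{8.85\,\varepsilon}{0.6}<0.34(b-b_0).\]
This contradicts \(M(b)>0.35(b-b_0)\).
\end{proof}

\subsection{Theorem \ref{thm:general} Proof}\label{pf:general}
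\begin{proof}
Normalize \(\Pi=1\). As before, \(u=1-1/p\), so that \(\ln p=-\ln(1-u)\).

\medskip
\noindent\textbf{Arbitrary priors.} Suppose \(\theta<0.8\gamma\). Since \(m\leq\theta\), Proposition \ref{prop:top} gives \(b<1.424\) and \(b/2+m<0.96\). Hence \(\E(P-0.96)^+<0.1932\). We claim that, on \([\frac12,1.424]\),
\begin{equation}\label{eq:cert1}
\ln p\leq-0.012+0.68u+0.36(p-0.96)^+ .
\end{equation}
On \([\frac12,0.96]\), the left side minus the right side is convex in \(u\). On \([0.96,1.424]\), its derivative has the sign of \(p-0.68-0.36p^2\), which changes once, from negative to positive. It therefore suffices to check \(p=\frac12\), \(0.96\), and \(1.424\). At these points the right side exceeds the left by more than \(0.001\), \(0.0004\), and \(0.004\), respectively.

Taking expectations in \eqref{eq:cert1} gives \(\E\ln P<0.058\). But \eqref{eq:disp0} requires \(\E\ln P>0.2\gamma>0.061\).

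\medskip
\noindent\textbf{Log-concave priors.} Let \(f\) be the density. The survival function of \(|\xi|\) is log-concave, with slope \(-2f(0)\) at \(0\). It is thus at most \(e^{-2f(0)r}\), and integrating gives \(f(0)\leq1/(2\theta)\). So \eqref{eq:disp} holds with \(\kappa=\theta\).

Suppose \(\theta<0.9\gamma\). Since \(U^2\leq1\), we have \(\theta(1-\E U^2)\leq0.9\gamma(1-\E U^2)\). As \(0.9\gamma>0.276\), it follows that
\begin{equation}\label{eq:need}
\E\left[\ln P-0.276U^2\right]\geq0.1\gamma>0.0306 .
\end{equation}
Proposition \ref{prop:top} gives \(b<1.602\) and \(\E(P-1.08)^+<0.1932\). We claim that, on \([\frac12,1.602]\),
\begin{equation}\label{eq:cert2}
d(u):=\ln p-0.276u^2-0.956u\leq0.005+0.131(p-1.08)^+ .
\end{equation}
Directly,
\[d'(u)=\frac{0.552u^2+0.404u+0.044}{1-u},\qquad d''(u)=\frac1{(1-u)^2}-0.552 .\]
\begin{itemize}[noitemsep]
\item On \([-1,-0.35]\), \(d\) is concave, with \(d(-0.6)<0.00424\) and \(d'(-0.6)=0.0002\). So \(d<0.0043\) there.
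\item On \([-0.35,2/27]\), which ends at \(p=1.08\), \(d\) first falls and then rises. Moreover \(d(2/27)<0.0047\).
\item For \(1.08\leq p\leq1.602\), the derivative of \(d(u)-0.131(p-1.08)\) has the sign of \(-0.552u^3+0.148u^2+0.36u-0.087\). This polynomial is increasing on \([0,0.38]\), so the maximum is at an endpoint. At \(p=1.602\) the value is below \(0.0047\).
\end{itemize}
This proves \eqref{eq:cert2}. Taking expectations bounds the left side of \eqref{eq:need} by \(0.005+0.131(0.1932)<0.0304\), a contradiction.
\end{proof}

\subsection{Theorem \ref{thm:counter} Proof}\label{pf:counter}
\begin{proof}
Let \(X\) have distribution \eqref{eq:X}, and write \(\tau:=7.459\). Given \(X=x\neq0\), draw \(\xi\) uniformly between \(0\) and \(2x\). Given \(X=0\), draw \(\xi\) uniformly from \([-0.001,0.001]\). Then \(\E[\xi\mid X]=X\), so revealing \(X\) is a symmetric signal with five messages. The prior is a mixture of three uniform distributions centered at \(0\), and
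\[41\theta=2(3.6\cdot7+13.4\,\tau)+7(0.0005)=250.3047 .\]

Let \(R(p):=\Pb(P>p)\) be given by \eqref{eq:R}. Against this atomless distribution, a firm charging \(q\) has demand \(D(q)/41\), where
\[D(q)=7R(q)+3.6\,[R(q-7)+R(q+7)]+13.4\,[R(q-\tau)+R(q+\tau)] .\]
For \(q\in[17,24]\), we have \(D(q)=7R(q)+17=408/q\). We check that \(qD(q)\leq408\) elsewhere.

\medskip
\noindent\textbf{Higher prices.} For \(24\leq q\leq17+\tau\),
\[qD(q)-408=(q-24)\left[17-\frac{86.4}7\cdot\frac q{q-7}\right]\leq0,\]
because \(q/(q-7)>1.4\). For \(q\geq17+\tau\), we have \(qD(q)=3.6\,qR(q-7)+13.4\,qR(q-\tau)\). This is nonincreasing, since \(qR(q-c)=\frac{17}7\bigl(\frac{24q}{q-c}-q\bigr)^+\) for \(q\geq17+c\).

\medskip
\noindent\textbf{Lower prices.} For \(24-\tau\leq q\leq17\),
\[qD(q)-408=(17-q)\left[\frac{61.2}7\cdot\frac q{q+7}-24\right]\leq0 .\]
For \(0<q\leq24-\tau\), use the bound \(R(p)\leq(408/p-17)/7\), which holds for all \(0<p\leq24\). It then suffices to show that
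\[K(q):=\frac{3.6}{q+7}+\frac{13.4}{q+\tau}-\frac7q\leq\frac{121}{408}=0.296568\ldots\]
For \(q\leq12\), we have \(K'(q)\geq7/q^2-17/(q+7)^2>0\). We may therefore assume \(q\geq12\). With \(\bar\tau:=(3.6\cdot7+13.4\,\tau)/17=7.3618\),
\[K(q)=\left(\frac{17}{q+\bar\tau}-\frac7q\right)+\frac{17(\bar\tau-7)(\tau-\bar\tau)}{(q+\bar\tau)(q+7)(q+\tau)} .\]
By the Cauchy--Schwarz inequality, the first term is at most \((\sqrt{17}-\sqrt7)^2/\bar\tau<0.296474\). The second is at most \(0.598/7158<0.000084\). Hence \(K(q)<0.296558\), as required.

\medskip
We have found an equilibrium with \(41\Pi=816\). So \(\Pi/\theta=816/250.3047>3.26\), whereas \(1/\gamma<3.259\). The last assertion of the theorem follows from Proposition \ref{prop:pure}.
\end{proof}

\subsection{Proposition \ref{prop:asym} Proof}\label{pf:asym}
\begin{proof}
Assume \(\Pi>0\). For \(r>0\), define
\[R_i:=\Pb(P_i>r),\qquad A_i:=\Pb(P_j\leq r<P_j+X_i),\qquad B_i:=\Pb(P_j+X_i\leq r<P_j).\]
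By \eqref{eq:dev}, \(R_j+A_i-B_i\leq\pi_i/r\). The probability that the consumer pays more than \(r\) is
\[C:=\sum_i\E\left[\frac{\pi_i}{P_i}\one_{P_i>r}\right].\]
If she buys from firm \(i\) while \(P_i>r\geq P_j\), then both \(P_j+X_i>r\) and \(P_i+X_j\leq r\). By independence, this event has probability at most \(\min\{R_iA_i,\,(1-R_j)B_j\}\). Consequently,
\[2C\leq2R_1R_2+\sum_iR_iA_i+\sum_i(1-R_i)B_i\leq\sum_i\left(\frac{\pi_iR_i}r+B_i\right).\]
Multiply by \(r^{5/2}\) and integrate over \(r>0\). All integrals are finite because prices are bounded, and \(\int r^{5/2}B_i\,dr\leq\delta\,\E P_j^{5/2}\). We obtain
\[\left(\frac47-\frac25\right)\sum_i\pi_i\,\E P_i^{5/2}\leq\delta\sum_i\E P_i^{5/2}.\]
Thus one firm, say firm \(2\), has \(0<\pi_2\leq35\delta/6\).

Suppose \(\pi_1\geq10\delta\). Then \(P_1\geq10\delta\), and \eqref{eq:int} gives
\[\delta\geq\E(10\delta-X_2-P_1)^+\geq\int_{35\delta/6}^{10\delta}\left(1-\frac{35\delta}{6q}\right)dq=\left(\frac{25}6-\frac{35}6\ln\frac{12}7\right)\delta>1.02\,\delta ,\]
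which is impossible. Hence \(\Pi<16\delta\leq8\theta\).
\end{proof}

\end{document}
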